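\documentclass[11pt]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\tS}{\tilde S}
\newcommand{\tG}{\tilde\Gamma}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{lemm}[Theorem]{Lemma}
\newtheorem{cor}[Theorem]{Corollary}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[Theorem]{Remark}

\begin{document}

\title{291 planes on singular cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a singular complex cubic fourfold with only simple singularities
contains at most 291 planes, and that exactly one such cubic attains this number.
For nodal cubics this confirms a conjecture of Degtyarev, Itenberg and Ottem.
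\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Degtyarev, Itenberg and Ottem proved that a smooth cubic fourfold over $\CC$
contains at most 405 planes, with equality only for the Fermat cubic \cite{DIO}.
A singular cubic may contain infinitely many planes, but a nodal one does not.
For nodal cubics they obtained the bound 302 \cite[Prop.~1.4]{DIO},
found an example with 291 planes, and conjectured that 291 is the sharp bound.
Here we prove this conjecture. For a cubic fourfold $X\subset\PP^5$, write
\[
N(X):=\#\{\text{planes contained in } X\}.
\]
Our result allows any number of nodes, and in fact arbitrary simple (ADE) singularities.

\begin{Theorem}
\label{thm}
Let $X\subset\PP^5_\CC$ be a singular cubic fourfold all of whose singularities are simple. Then
\[
N(X)\leq 291.
\]
Up to projective equivalence, equality holds for exactly one cubic.
Its only singularity is a node, and 42 of the planes pass through it.
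\end{Theorem}

Projection from a singular point turns the planes into the lines and conics on a sextic K3 surface in $\PP^4$.
On smooth sextics, Degtyarev determined the maximal number of each kind of curve,
namely 42 lines \cite{D-lines} and 285 conics \cite{D-conics}.
The difficulty is to bound their sum.
We do this through the following inequality, which makes lines and conics compete with each other.

\begin{prop}
\label{prop}
Let $S\subset\PP^4$ be a smooth complete intersection of a smooth quadric and a cubic.
If $S$ contains $\ell$ lines and $c$ conics (reducible ones included), then
\[
c\leq \frac{1539}{5}-\frac{51}{10}\,\ell+\frac{71}{750}\,\ell^2 .
\]
\end{prop}

The proof starts from the Hodge index theorem, by which the conics form a spherical code with three inner products.
The linear programming bound of Delsarte, Goethals and Seidel \cite{DGS} then gives $c\leq 307$.
Each line imposes a quadratic equation on the vectors of all irreducible conics,
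and we use these equations to lower the bound.
Variants of the argument cover cubics with several nodes or with worse singularities.

All our computations can be checked by hand.
For Theorem~\ref{thm} we also rely on Degtyarev's theorems on smooth sextics, whose proofs are computer-assisted,
and on the example from \cite{DIO}. These inputs are stated in Section~\ref{s:setup}.

\section{Set-up}
\label{s:setup}

In what follows, $X$ is a cubic as in Theorem~\ref{thm} and $o=(1:0:\hdots:0)$ is one of its singular points.
Then $X$ has an equation
\[
x_0\,Q(x_1,\hdots,x_5)+G(x_1,\hdots,x_5)=0,\qquad \deg Q=2,\quad \deg G=3.
\]
We also write $Q$ for the quadric $\{Q=0\}\subset\PP^4$.
It is smooth if and only if $o$ is a node,
and it has rank at least 3, since simple singularities have corank at most 2. Put
\[
S=\{Q=G=0\}\subset\PP^4 .
\]
The relation between $X$ and $S$ is classical (cf.\ \cite{Hassett} for the case of one node).
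We include the proofs of the two facts that we need.

\begin{lemm}
\label{lem:K3}
The surface $S$ has at worst rational double points, and its minimal resolution is a K3 surface.
If $o$ is a node, then projection from $o$ gives a type-preserving bijection
between the other singular points of $X$ and the singular points of $S$.
\end{lemm}

\begin{proof}
If $Q$ and $G$ were both singular at a point $p$, then $X$ would be singular along the line joining $o$ and $p$.
Hence $S$ is given by $w=g(x,y,z)=0$ in suitable local coordinates.
The blow-up of $\PP^4$ along $S$ is then covered by a smooth chart and by the chart $uw=g(x,y,z)$,
so its singularities are stably equivalent to those of $S$.
This blow-up is the closure of the graph of the projection $X\dasharrow\PP^4$, so it is also the blow-up of $X$ at $o$.
By the ADE normal forms, the latter has only simple singularities,
and none of them lies over $o$ if $o$ is a node. This proves the claims about singularities.
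Finally, $\omega_S=\cO_S$ and $h^1(\cO_S)=0$.
\end{proof}

By a \emph{conic} on $S$ we mean a subscheme of $S$ of the form $\Pi\cap Q$, where $\Pi\not\subset Q$ is a plane.
It may be a pair of lines or a double line. If $Q$ is smooth, the condition $\Pi\not\subset Q$ is automatic.

\begin{lemm}
\label{lem:planes}
The planes in $X$ through $o$ correspond bijectively to the lines on $S$,
and the remaining planes in $X$ to the conics on $S$.
\end{lemm}

\begin{proof}
The first claim is immediate from the equation of $X$.
A plane missing $o$ is the graph $\{x_0=-m\}$ of a linear form $m$ on a plane $\Pi\subset\PP^4$.
It lies in $X$ if and only if
\begin{equation}
\label{eq:m}
G|_\Pi=m\,Q|_\Pi .
\end{equation}
Since $S$ contains no plane, this forces $\Pi\not\subset Q$.
Given such a $\Pi$, equation \eqref{eq:m} has a solution $m$ exactly when $\Pi\cap Q\subset S$, and the solution is unique.
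\end{proof}

We will use the following two results.

\begin{Theorem}[Degtyarev]
\label{thm:D}
Let $S\subset\PP^4$ be a smooth sextic K3 surface.
\begin{enumerate}
\item[(i)] {\rm(\cite{D-conics})} $S$ contains at most 285 conics, reducible ones included.
\item[(ii)] {\rm(\cite{D-lines})} If $S$ contains more than 38 lines, then it contains exactly 42.
Up to projective equivalence there is just one such surface $S_{42}$, and it has Picard number 20.
\end{enumerate}
\end{Theorem}

\begin{Fact}[{\cite{DIO}}]
\label{fact}
There is a nodal cubic fourfold with exactly 291 planes.
\end{Fact}

\section{Basics}
\label{s:basics}

Let $\pi:\tS\to S$ be the minimal resolution and $h$ the pull-back of the hyperplane class, so $h^2=6$.
The degree of a class $D\in\NS(\tS)$ is $D.h$, and a root is a class of square $-2$.
By Riemann--Roch, a root of degree 0 is a combination of exceptional curves of $\pi$.
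Let $W$ be the group generated by the reflections in the roots of degree 0.

\begin{lemm}
\label{lem:iso}
If $D^2\geq 0$ and $D.h>0$, then $D.h\geq 3$. If moreover $Q$ is smooth, then $D.h\geq 4$.
\end{lemm}

\begin{proof}
We have $h^0(D)\geq 2$. As $\tS$ is not covered by rational curves,
a general member of $|D|$ has an irrational component.
Its image in $S$ has degree at least 3.
In case of equality it is a plane cubic, and its plane lies in $Q$, so $Q$ is singular.
\end{proof}

\begin{lemm}
\label{lem:roots}
For each line or conic $\Gamma\subset S$ there is an effective divisor $\tG$ on $\tS$
with $\pi_*\tG=\Gamma$ and $\tG^2=-2$.
The classes attached to distinct curves lie in distinct $W$-orbits.
\end{lemm}

\begin{proof}
The curve $\Gamma$ has no embedded points, so its ideal sheaf is the reflexive sheaf $I=\cO_S(-\Gamma)$.
In particular, $\Gamma$ is determined by its Weil divisor.
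By \cite{AV}, the quotient of $\pi^*I$ by its torsion is an invertible sheaf $\cO(-\tG)$
with $\pi_*\cO(-\tG)=I$ and $R^1\pi_*\cO(-\tG)=0$.
Hence
\[
2+\tfrac12\tG^2=\chi(I)=2-\chi(\cO_\Gamma)=1 .
\]
If $\Gamma\neq\Gamma'$ gave the same $W$-orbit, they would be linearly equivalent on $S$.
Then $S$ would be covered by curves of degree at most 2, which is impossible.
\end{proof}

We call every element of the orbit $W\tG$ a \emph{class of} $\Gamma$.

\begin{lemm}
\label{lem:int}
Let $C,C'$ be classes of distinct conics, $L,L'$ classes of distinct lines, and $R$ a root of degree 0. Then
\[
C.C'\in\{0,1,2\},\qquad L.L'\in\{0,1\},\qquad C.R,\ L.R\in\{-1,0,1\}.
\]
If $Q$ is smooth, then also $L.C\in\{-1,0,1\}$.
\end{lemm}

\begin{proof}
The class $C-C'$ is non-zero of degree 0, so the Hodge index theorem gives $-4-2\,C.C'\leq -2$.
Equality would make $C-C'$ a root whose reflection interchanges $C$ and $C'$, contrary to Lemma~\ref{lem:roots}.
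Thus $C.C'\geq 0$, and likewise $L.L'\geq0$.
By Lemma~\ref{lem:iso}, the classes
\[
h-C-C',\quad L+L',\quad C\pm R,\quad L\pm R,\quad C-L
\]
have negative squares, and so does $C+L$ if $Q$ is smooth. These are the remaining inequalities.
\end{proof}

By the Hodge index theorem, the space $V=h^\perp\subset\NS(\tS)\otimes\RR$ is Euclidean
for the negative $\langle\ ,\ \rangle$ of the intersection form, and $\dim V\leq 19$.
The orthogonal projection $v:\NS(\tS)\to V$ satisfies
\begin{equation}
\label{eq:v}
\langle v(D),v(D')\rangle=\tfrac16(D.h)(D'.h)-D.D' .
\end{equation}
In particular, $|v(C)|^2=\frac83$ for a conic and $|v(L)|^2=\frac{13}6$ for a line.

For the rest of this section, assume that the singularities of $X$ are $r$ nodes $o=o_0,o_1,\hdots,o_{r-1}$.
For $j\geq 1$, let $p_j\in S$ be the node corresponding to $o_j$, and let $R_j$ be its exceptional curve.

\begin{lemm}
\label{lem:nodes}
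\begin{enumerate}
\item[(i)] For $j\geq1$, the plane in $X$ corresponding to a line or conic $\Gamma$ contains $o_j$
if and only if $\tG.R_j\neq0$. This happens exactly when $p_j$ is a smooth point of $\Gamma$.
\item[(ii)] Any two nodes lie on at most 6 common planes of $X$.
\item[(iii)] If $r\geq2$, then at most 38 planes of $X$ contain a given node and no other.
\end{enumerate}
\end{lemm}

\begin{proof}
(i) Modulo 2, the number $\tG.R_j$ equals the multiplicity of $\Gamma$ at $p_j$.
By Lemma~\ref{lem:int}, it is therefore non-zero exactly when $p_j$ is a smooth point of $\Gamma$.
This settles the case of a line.

Let $\Gamma=\Pi\cap Q$ be a conic. We may assume that $p_j\in\Gamma$,
and we choose coordinates with $o_j=(0:p_j)$, so that $G$ is singular at $p_j$.
In the notation of \eqref{eq:m}, the plane contains $o_j$ if and only if $m(p_j)=0$.
If $\Gamma$ is smooth at $p_j$, this follows by differentiating \eqref{eq:m}.
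If $\Gamma$ is singular at $p_j$, then $T_{p_j}\Pi\subset T_{p_j}Q$,
and $m(p_j)=0$ would make the Hessian of $G$ vanish on $T_{p_j}\Pi$.
This cannot happen, because the Hessian is non-degenerate on the three-dimensional space $T_{p_j}Q$.

(ii) We may take the nodes to be $o$ and $o_1$.
Let $L_1,\hdots,L_k$ be the strict transforms of $k$ lines through $p_1$, and put $D=\sum L_i+\frac k2R_1$.
The Hodge index theorem gives
\[
\tfrac12k^2-2k\leq D^2\leq\tfrac16(D.h)^2=\tfrac16k^2,
\]
so $k\leq6$.

(iii) We have to bound the number of lines on $S$ that miss all $p_j$.
Their classes are roots of degree 1 in the lattice $M=\{R_1,\hdots,R_{r-1}\}^\perp\subset\NS(\tS)$.
This lattice is hyperbolic of rank at most 19 and primitive in $H^2(\tS,\mathbb Z)$.
By the surjectivity of the period map, there is a K3 surface $S'$ with $\NS(S')\cong M$ (see \cite{Morrison}),
and we may arrange that $h$ is nef on $S'$.
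The lattice $M$ contains no root of degree 0 and, by Lemma~\ref{lem:iso}, no isotropic class of degree 1 or 2.
Hence $h$ embeds $S'$ as a smooth sextic in $\PP^4$ by \cite{SD}.
Every root of degree 1 is effective, so it is the class of a line on $S'$.
Now Theorem~\ref{thm:D}~(ii) applies.
\end{proof}

\section{An inequality for cubic polynomials}
\label{s:ineq}

The inner products between the vectors $v(C)$ of distinct conics are zeroes of
\[
f(s)=\left(s-\tfrac23\right)\left(s+\tfrac13\right)\left(s+\tfrac43\right)=s^3+s^2-\tfrac23s-\tfrac8{27}.
\]
We will also need the values $f(\frac83)=24$ and $f(\frac53)=6$.
In this section we recast the linear programming bound \cite{DGS} for $f$ as a case of Bessel's inequality.
In this form it can take additional equations into account.

Let $n\leq20$. Write a polynomial of degree at most 3 on Euclidean space $\RR^n$ as
\[
P(x)=\langle A_3,x^{\otimes3}\rangle+\langle A_2,x^{\otimes2}\rangle+\langle A_1,x\rangle+A_0
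\]
with symmetric tensors $A_i$. Let $\tr$ denote contraction of two indices, and define
\begin{align}
B(P,P)&=|A_3|^2+|A_2|^2-\tfrac32|A_1|^2-\tfrac{27}8A_0^2,\notag\\
\label{eq:norm}
\|P\|^2&=B(P,P)+\frac{(\tr A_2+9A_0)^2}{24-n}+\frac{3\,|\tr A_3+4A_1|^2}{30-n}.
\end{align}

\begin{lemm}
\label{lem:Bessel}
Let $O_1,\hdots,O_N$ be finite subsets of the sphere $\{|z|^2=\frac83\}\subset\RR^n$.
Assume that $f(\langle z,z'\rangle)=0$ for all $z\in O_i$, $z'\in O_k$ with $i\neq k$, and that
\[
w_i:=\sum_{z,z'\in O_i}f(\langle z,z'\rangle)>0\quad\text{for all } i.
\]
Then every polynomial $P$ of degree at most 3 satisfies
\[
\sum_{i=1}^N\frac1{w_i}\Bigl(\sum_{z\in O_i}P(z)\Bigr)^2\leq\|P\|^2 .
\]
\end{lemm}

\begin{proof}
The symmetric bilinear form $B$ is non-degenerate with negative index $n+1$.
For $f_z(x)=f(\langle z,x\rangle)$, its definition gives
\begin{equation}
\label{eq:repr}
B(P,f_z)=P(z).
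\end{equation}
Put $\rho(x)=|x|^2-\frac83$ and $\rho_u(x)=\langle u,x\rangle\rho(x)$ for $u\in\RR^n$.
These polynomials span a space $Z$ of dimension $n+1$. We have $B(\rho,\rho_u)=0$ and
\[
B(\rho,\rho)=n-24,\qquad
B(\rho_u,\rho_u)=\Bigl(\frac{n+2}3-\frac{32}3\Bigr)|u|^2=\frac{n-30}3\,|u|^2 .
\]
Thus $Z$ is negative definite, and $Z^\perp$ is positive definite. Moreover,
\[
B(P,\rho)=\tr A_2+9A_0,\qquad B(P,\rho_u)=\langle\tr A_3+4A_1,u\rangle .
\]
It follows that $\|P\|^2=B(P',P')$, where $P'$ is the orthogonal projection of $P$ to $Z^\perp$.

By \eqref{eq:repr}, the polynomials $\Phi_i=\sum_{z\in O_i}f_z$ lie in $Z^\perp$ and are pairwise orthogonal, with
\[
B(\Phi_i,\Phi_i)=w_i,\qquad B(P',\Phi_i)=\sum_{z\in O_i}P(z).
\]
The claim is Bessel's inequality for $P'$.
\end{proof}

\begin{cor}
\label{cor:Bessel}
Let $C_1,\hdots,C_c$ be classes of distinct conics whose vectors $v(C_i)$ lie in a Euclidean space of dimension $n\leq20$.
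Then every polynomial $P$ of degree at most 3 on this space satisfies
\[
\sum_{i=1}^cP(v(C_i))^2\leq24\,\|P\|^2 .
\]
In particular, $c\leq243$ if $n=18$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:int} and \eqref{eq:v}, we can apply Lemma~\ref{lem:Bessel} to the sets $O_i=\{v(C_i)\}$, with $w_i=24$.
For $P=1$, the right-hand side is $\frac{1944}{24-n}-81$.
\end{proof}

Whenever a space below has dimension at most $n$, we embed it isometrically into $\RR^n$.

\section{Nodal case -- one or two nodes}
\label{s:12}

Assume that the singularities of $X$ are $r\in\{1,2\}$ nodes.
Let $c$ be the number of planes in $X$ that contain no node,
and let $\ell$ be the number of planes that contain $o$ and no other node.

\begin{lemm}
\label{lem:main}
We have
\[
c\leq
\begin{cases}
\frac{1539}5-\frac{51}{10}\,\ell+\frac{71}{750}\,\ell^2&\text{if } r=1,\\[3pt]
243-3\,\ell+\frac{31}{576}\,\ell^2&\text{if } r=2.
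\end{cases}
\]
\end{lemm}

\begin{proof}
Let $L_1,\hdots,L_\ell$ be the lines in the smooth locus of $S$, and let $e$ be the number of intersecting pairs among them.
By Lemma~\ref{lem:nodes}~(i), the vectors $y_i=-v(L_i)$ and the vectors of the $c$ conics under consideration
are orthogonal to the exceptional curve, if there is one.
We may thus regard them as vectors in $\RR^n$ with $n=20-r$.

By \eqref{eq:v}, $\langle y_i,y_k\rangle$ equals $\frac{13}6$, $-\frac56$ or $\frac16$,
according as the two lines coincide, meet or are disjoint. Hence the numbers
\[
\sigma_d=\Bigl|\sum_iy_i^{\otimes d}\Bigr|^2=\sum_{i,k}\langle y_i,y_k\rangle^d\geq0
\]
are given by
\begin{equation}
\label{eq:sigma}
\sigma_1=\frac{\ell^2}6+2\ell-2e,\qquad
\sigma_2=\frac{\ell^2}{36}+\frac{14\ell}3+\frac{4e}3,\qquad
\sigma_3=\frac{\ell^2}{216}+\frac{61\ell}6-\frac{7e}6 .
\end{equation}

Put $q(s)=(s+\frac13)(s-\frac23)$, and for $a,b\in\RR$ consider
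\[
P(x)=1-\sum_{i=1}^\ell\bigl(a\,q(\langle x,y_i\rangle)+b\,f(\langle x,y_i\rangle)\bigr).
\]
Let $\Gamma$ be one of the $c$ conics, and let $x=v(\tG)$. By Lemma~\ref{lem:int},
\[
\langle x,y_i\rangle=L_i.\tG-\tfrac13\in\left\{-\tfrac43,-\tfrac13,\tfrac23\right\}.
\]
So $f(\langle x,y_i\rangle)=0$, while $q(\langle x,y_i\rangle)$ equals 2 if $L_i.\tG=-1$ and vanishes otherwise.
If $L_i.\tG=-1$, then $L_i$ is a component of $\Gamma$.
The residual line lies in the smooth locus of $S$ by Lemma~\ref{lem:nodes}~(i), and it differs from $L_i$ since $\tG^2=-2$.
Conversely, each intersecting pair $L_i+L_k$ is one of the $c$ conics, and it has intersection number $-1$ with both components.
Therefore $P$ takes the value $1-4a$ on $e$ of the conics and the value 1 on all others.
Corollary~\ref{cor:Bessel} yields
\begin{equation}
\label{eq:c}
c\leq24\,\|P\|^2+\bigl(1-(1-4a)^2\bigr)e .
\end{equation}

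The coefficients of $P$ are
\begin{align*}
A_3&=-b\sum y_i^{\otimes3},& A_2&=-(a+b)\sum y_i^{\otimes2},\\
A_1&=\frac{a+2b}3\sum y_i,& A_0&=1+\frac{6a+8b}{27}\,\ell .
\end{align*}
Since $|y_i|^2=\frac{13}6$, we obtain
\[
\tr A_2+9A_0=9-\frac{a-3b}6\,\ell,\qquad \tr A_3+4A_1=\frac{8a+3b}6\sum y_i .
\]
Thus \eqref{eq:norm} becomes
\begin{align*}
24\,\|P\|^2={}&24b^2\sigma_3+24(a+b)^2\sigma_2+\Bigl(\frac{2(8a+3b)^2}{30-n}-4(a+2b)^2\Bigr)\sigma_1\\
&-81\Bigl(1+\frac{6a+8b}{27}\,\ell\Bigr)^2+\frac{24}{24-n}\Bigl(9-\frac{a-3b}6\,\ell\Bigr)^2 .
\end{align*}

For $r=1$ we have $n=19$, and we choose $a=\frac15$, $b=-\frac1{20}$.
We insert $\sigma_2,\sigma_3$ from \eqref{eq:sigma} into \eqref{eq:c},
and then substitute $e=\frac1{12}\ell^2+\ell-\frac12\sigma_1$. This gives
\begin{align*}
c&\leq\frac{1539}5-\frac{671}{100}\,\ell-\frac{79}{2000}\,\ell^2+\frac{161}{100}\,e+\frac{753}{2200}\,\sigma_1\\
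&=\frac{1539}5-\frac{51}{10}\,\ell+\frac{71}{750}\,\ell^2-\frac{509}{1100}\,\sigma_1 .
\end{align*}
For $r=2$ we have $n=18$, and we choose $a=\frac18$, $b=0$. The same steps give
\begin{align*}
c&\leq243-\frac{17}4\,\ell-\frac{29}{576}\,\ell^2+\frac54\,e+\frac5{48}\,\sigma_1\\
&=243-3\,\ell+\frac{31}{576}\,\ell^2-\frac{25}{48}\,\sigma_1 .
\end{align*}
In both cases the claim follows from $\sigma_1\geq0$.
\end{proof}

Every surface as in Proposition~\ref{prop} arises from a cubic whose only singularity is a node.
So the case $r=1$ of the lemma proves that proposition.

\begin{cor}
\label{cor:1}
If $r=1$ and $S$ is not projectively equivalent to $S_{42}$, then $N(X)\leq289$.
\end{cor}

\begin{proof}
Here $S$ is smooth and $N(X)=c+\ell$. By Theorem~\ref{thm:D}, we have $c\leq285$ and $\ell\leq38$.
The first bound suffices if $\ell\leq4$. For $5\leq\ell\leq38$ we use Lemma~\ref{lem:main}:
\[
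N(X)\leq\frac{1539}5-\frac{41}{10}\,\ell+\frac{71}{750}\,\ell^2 .
\]
The right-hand side is convex in $\ell$. It is less than $289.7$ at $\ell=5$ and less than $288.7$ at $\ell=38$.
\end{proof}

\begin{cor}
\label{cor:2}
If $r=2$, then $N(X)\leq288$.
\end{cor}

\begin{proof}
Choose $o$ so that it lies on at least as many planes as the other node.
Lemma~\ref{lem:nodes}~(ii) and Lemma~\ref{lem:main} give
\[
N(X)\leq c+2\ell+6\leq249-\ell+\frac{31}{576}\,\ell^2 .
\]
By Lemma~\ref{lem:nodes}~(iii) we have $0\leq\ell\leq38$,
and the convex right-hand side is less than $289$ at both ends of this interval.
\end{proof}

\section{Nodal case -- at least three nodes}
\label{s:3}

With more nodes, we can apply Lemma~\ref{lem:Bessel} to all planes of $X$ at once.

\begin{lemm}
\label{lem:3}
If the singularities of $X$ are $r\geq3$ nodes, then $N(X)\leq290$.
\end{lemm}

\begin{proof}
Form the orthogonal sum $V\oplus\RR\alpha_0$ with $|\alpha_0|^2=2$. It has dimension at most $n=20$.
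Together with $\alpha_j=v(R_j)$ for $j\geq1$, we obtain pairwise orthogonal vectors $\alpha_0,\hdots,\alpha_{r-1}$ of square 2.
To the plane corresponding to $\Gamma$ we attach the vector
\[
z=\begin{cases}
v(\tG)&\text{if $\Gamma$ is a conic,}\\
-v(\tG)+\frac12\alpha_0&\text{if $\Gamma$ is a line.}
\end{cases}
\]
Then $|z|^2=\frac83$. By Lemmas~\ref{lem:int} and \ref{lem:nodes}~(i),
$\langle z,\alpha_j\rangle=\pm1$ if the plane contains $o_j$, and $\langle z,\alpha_j\rangle=0$ otherwise.

Put $k=\min(r,4)$, and let $O$ be the orbit of $z$ under the reflections in $\alpha_0,\hdots,\alpha_{k-1}$.
For two distinct planes, an inner product between vectors of their orbits has one of the forms
\[
\tfrac23-C.C',\qquad L.C-\tfrac13,\qquad \tfrac16-L.L'\pm\tfrac12 ,
\]
in the notation of Lemma~\ref{lem:int}. All these numbers are zeroes of $f$.

Suppose that a plane contains exactly $j$ of the nodes $o_0,\hdots,o_{k-1}$. Then $\#O=2^j$.
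Two vectors of $O$ that differ by $i$ sign changes have inner product $\frac83-i$, which is a zero of $f$ for $i=2,3,4$.
So the weight of $O$ in Lemma~\ref{lem:Bessel} is $w=2^j(24+6j)$. The polynomial
\[
P(x)=1-t\sum_{i=0}^{k-1}\langle x,\alpha_i\rangle^2\qquad(t\in\RR)
\]
takes the constant value $1-jt$ on $O$, and it has $|A_2|^2=4kt^2$ and $\tr A_2=-2kt$.
If $n_j$ is the number of planes containing exactly $j$ of the $k$ nodes, then Lemma~\ref{lem:Bessel} reads
\begin{equation}
\label{eq:nj}
\sum_{j=0}^k\frac{2^{j+2}}{j+4}\,(1-jt)^2\,n_j\leq96kt^2-81+6(9-2kt)^2 .
\end{equation}

For $k=4$ take $t=\frac4{25}$. The coefficients of $n_0,\hdots,n_4$ are
\[
1,\qquad \tfrac85\left(\tfrac{21}{25}\right)^2,\qquad \tfrac83\left(\tfrac{17}{25}\right)^2,\qquad
\tfrac{32}7\left(\tfrac{13}{25}\right)^2,\qquad 8\left(\tfrac9{25}\right)^2 .
\]
Each of them is at least 1, and the right-hand side of \eqref{eq:nj} is less than $286.5$. Hence $N(X)\leq286$.

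For $k=r=3$ take $t=\frac13$. Then \eqref{eq:nj} becomes
\[
n_0+\tfrac{32}{45}\,n_1+\tfrac8{27}\,n_2\leq245 .
\]
Lemma~\ref{lem:nodes} gives $n_1\leq3\cdot38=114$ and $n_2+3n_3\leq3\cdot6=18$. Therefore
\[
N(X)\leq245+\tfrac{13}{45}\,n_1+\tfrac{19}{27}\,n_2+n_3\leq245+\tfrac{13}{45}\cdot114+\tfrac{19}{27}\cdot18=290.6 .\qedhere
\]
\end{proof}

\section{Other simple singularities}
\label{s:ADE}

In this section we assume that $o$ is not a node, so that $Q$ has rank 3 or 4.
The planes in $Q$ form one pencil in the first case and two pencils in the second,
and every line in $Q$ lies in one of these planes.

Each pencil cuts out a pencil of plane cubics on $S$.
Its general member has an irrational component, so it is a smooth cubic.
The strict transform $E$ of this cubic satisfies $E^2=0$ and $E.h=3$.
The system $|E|$ is a genus one fibration on $\tS$ whose fibres map onto the plane cubics of the pencil.
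As in \cite{D-lines} and \cite{RS}, we count fibre components by means of the Euler number.

\begin{lemm}
\label{lem:47}
The surface $S$ contains at most 47 lines.
\end{lemm}

\begin{proof}
A singular fibre with $m$ components has Euler number at least $m$, and the Euler number of $\tS$ is 24.
So the singular fibres of each fibration have at most 24 components in total.
This proves the lemma in rank 3, and it gives the bound 48 in rank 4.

Suppose that there are 48 lines. Then, for both fibrations, all components of singular fibres are lines,
and no line belongs to both pencils.
By Theorem~\ref{thm:D}~(ii), $S$ has a singular point.
This point must be the vertex of $Q$, since otherwise its exceptional curves would be fibre components.
But then every plane cubic of either pencil passes through the vertex, and so does one of the lines.
Such a line lies in a plane of each pencil, a contradiction.
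\end{proof}

\begin{lemm}
\label{lem:243}
The surface $S$ contains at most 243 conics.
\end{lemm}

\begin{proof}
Let $\Gamma=\Pi\cap Q$ be a conic. We claim that $\tG.E=1$.
Both $E$ and $h-E$ are isotropic of degree 3, and their intersection numbers with $\tG$ add up to 2.
If the claim fails, then one of them, say $E'$, has $\tG.E'\leq0$.
The class $E'-\tG$ has degree 1 and square at least $-2$, so it is represented by an effective divisor $D$.
Since
\[
h^0(h-\tG-D)=h^0(h-E')\geq2,
\]
the curve of degree 3 on $S$ defined by the Weil divisor $\Gamma+\pi_*D$ lies in a plane.
This plane contains $\Gamma$, so it equals $\Pi$. That is impossible, because $\Pi\cap Q$ has degree 2.

By the claim and \eqref{eq:v}, the vectors of all conics are orthogonal to $v(E)$,
which is non-zero since $|v(E)|^2=\frac32$.
They therefore lie in a space of dimension at most 18, and Corollary~\ref{cor:Bessel} applies.
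\end{proof}

\section{Proof of Theorem~\ref{thm}}

If $X$ has a singular point that is not a node, we take it as $o$.
Then Lemmas~\ref{lem:planes}, \ref{lem:47} and \ref{lem:243} give $N(X)\leq47+243=290$.
If all singular points are nodes, then Corollaries~\ref{cor:1} and \ref{cor:2} and Lemma~\ref{lem:3} give $N(X)\leq290$,
with one possible exception: $X$ has a single node and $S$ is projectively equivalent to $S_{42}$.

The surface $S$ determines $Q$ up to a scalar, and $G$ up to a scalar and a multiple of $Q$.
These choices are absorbed by a linear change of the coordinate $x_0$ and a rescaling of the equation,
so $S$ determines $X$ up to projective equivalence.
Hence at most one cubic as in the theorem has more than 290 planes.
By Fact~\ref{fact}, such a cubic exists and has exactly 291 planes.
It has a single node, and the planes through this node correspond to the 42 lines of $S_{42}$.
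\qed

\end{document}
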